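\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\Zc}{\mathrm Z}
\newcommand{\DD}{\mathrm D}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm O}
\newcommand{\Iso}{\mathfrak I}
\newcommand{\id}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\newcommand{\bs}{\mathbf s}

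\begin{document}

\title{Symmetry classes for tensors of any order in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olive and Auffray proved that a space of tensors of even order at least six on $\RR^3$ has the same symmetry classes as either the completely symmetric tensors or the tensors without index symmetry. We remove the restrictions on the order and on the dimension. In dimension three, we give the symmetry classes of every representation of $\Or(3)$ in closed form. In dimension $d\geq4$, the dichotomy fails, and the number of possible lists of classes is unbounded. Nevertheless, every tensor space of order $n$ has $c\,n^{r^2}+O(n^{r^2-1})$ classes, where $r=\lfloor d/2\rfloor$, and we determine $c$. For even $n$ it depends on $d$ alone: it is $1/64$ for $d=4$ and $1/16$ for $d=5$. We also show that Michel's necessary condition characterizes the symmetry groups of tensors of any even order $n\ge4$, in every dimension. As an application, the complete law of second strain-gradient elasticity is found to have $64$ classes.
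\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}

A linear constitutive law is a finite family of tensors, and its anisotropy is described by the group of orthogonal transformations which fix them all. The conjugacy classes of the groups that occur are the symmetry classes of the law. They tell which material symmetries the law can distinguish, and how many matrix forms are needed to implement it.

\subsubsection*{Known classifications}

Forte and Vianello \cite{FV96} found the eight classes of elasticity. The classes of the irreducible representations of $\SO(3)$ and $\Or(3)$ were determined in \cite{Mic80,IG84,CLM90,LS01}. For direct sums, Chossat and Guyard \cite{CG94} used an operation on conjugacy classes, later named \emph{clips}. With this operation, Olive and Auffray \cite[Theorem I]{OA13} proved the dichotomy which is our starting point: a tensor space of even order $n\geq6$ on $\RR^3$ has either the $2n+2$ classes of completely symmetric tensors, or the $2n+5$ classes of tensors without index symmetry. They treated odd-order constitutive tensors in \cite{OA14}. The clips tables of $\Or(3)$ were completed by Olive \cite{Oli19} and by Azzi and Olive \cite{AO22}. These tables provide an algorithm for the classes of any given representation of $\Or(3)$.

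A second approach starts from Michel's criterion \cite{Mic80}: a symmetry group has more invariants than any larger group. This necessary condition is not sufficient in general \cite{IG84,LS01}. Lin, Cen, Li, Huang and Sun \cite[Proposition 4.2]{Lin26} show that it is sufficient when every nonzero multiplicity exceeds the dimension of the group. This does not cover tensor spaces, whose leading harmonic component has multiplicity one.

\subsubsection*{The limitations of the clips approach}

Two problems remain.
\begin{enumerate}
\item The algorithm has to be run again for each law. It does not display the answer as a function of the harmonic decomposition.
\item It rests on the list of closed subgroups of $\Or(3)$. It gives no indication of what becomes of the dichotomy, or of the numbers $2n+2$ and $2n+5$, in higher dimension.
\end{enumerate}
We solve the first problem by finding all the cases in which Michel's criterion fails for $\Or(3)$. For the second, we reduce the enumeration of classes to an enumeration of lattices of weights. We know of no earlier determination of the growth of the number of classes in any dimension $d\geq4$. No clips table is used in the proofs.

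\subsection{Organization of the paper}

Section \ref{s:main} states Theorems I, II and III and applies the first to two coupled laws. Section \ref{s:frame} collects the facts needed on compact groups. Theorem I is proved in Section \ref{s:three}, and Theorems II and III in Section \ref{s:any}. The appendix contains the lattice counts and the computation of the constants.

\section{Main results}\label{s:main}

\subsection{Tensor spaces}

For a finite-dimensional real representation $V$ of a compact Lie group, $\Iso(V)$ denotes the set of \emph{symmetry classes}, that is, of conjugacy classes $[H]$ of isotropy groups of vectors of $V$. Let $\mathbb G^n=\otimes^n\RR^d$, and let $\mathbb S^n$ be the subspace of completely symmetric tensors. A \emph{tensor space of order $n$} is an $\Or(d)$-stable subspace $\mathbb T^n$ such that
\[
\mathbb S^n\subseteq\mathbb T^n\subseteq\mathbb G^n .
\]
Every space defined by invariance under a group of index permutations is of this kind.

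\subsection{Symmetry classes in dimension three}

Let $\rr_\theta$ be the rotation of angle $\theta$ about $Oz$, and $\bs$ the half-turn about $Ox$. Up to conjugacy, the closed subgroups of $\Or(3)$ are the following \cite{GSS88}.
\begin{description}
\item[Type I] the rotation groups $\id=\Zc_1$, $\Zc_j=\langle\rr_{2\pi/j}\rangle$, $\DD_j=\langle\Zc_j,\bs\rangle$ ($j\ge2$), $\SO(2)$, $\Or(2)=\langle\SO(2),\bs\rangle$, the tetrahedral, octahedral and icosahedral groups $\TT,\OO,\II$, and $\SO(3)$.
\item[Type II] the groups $K\oplus\Zc_2^c=K\cup(-K)$, with $K$ of type I.
\item[Type III] the groups $\Zc_{2j}^-=\langle\Zc_j,-\rr_{\pi/j}\rangle$ ($j\geq1$), $\DD_j^z=\langle\Zc_j,-\bs\rangle$ and $\DD_{2j}^d=\langle\DD_j,-\rr_{\pi/j}\rangle$ ($j\geq2$), $\Or(2)^-=\langle\SO(2),-\bs\rangle$ and $\OO^-=\langle\TT,-\rr_{\pi/2}\rangle$.
\end{description}

The irreducible representations of $\Or(3)$ are the spaces $\mathbb H^k_\pm$ of harmonic polynomials of degree $k$, on which rotations act naturally and $-\id$ acts as $\pm1$. Any representation can therefore be written
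\[
V=V_+\oplus V_-,\qquad V_\pm=\bigoplus_{k\in\Delta_\pm}\mathbb H^k_\pm ,
\]
where $\Delta_\pm$ are lists of degrees, with repetitions. Let $\Delta$ be the two lists together, and $p_\pm=\max\Delta_\pm$, with $\max\emptyset=-\infty$. Consider the conditions
\begin{center}
(a) $\Delta_+$ has an odd entry;\quad (b) $\Delta_-$ has an odd entry;\quad (c) $\Delta_-$ has an even entry.
\end{center}
Put $\varepsilon_+=0$ if (a) holds, and $\varepsilon_+=1$ otherwise. Put $\varepsilon=0$ if (a) holds or if both (b) and (c) hold, and $\varepsilon=1$ otherwise. Define
\[
\mu_+(j)=\sum_{k\in\Delta_+}\Big\lfloor\frac kj\Big\rfloor,\qquad
\mu(j)=\sum_{k\in\Delta}\Big\lfloor\frac kj\Big\rfloor,\qquad
\nu(j)=\mu_+(2j)+\sum_{k\in\Delta_-}\Big\lfloor\frac{k+j}{2j}\Big\rfloor ,
\]
and, with $\NN=\{0,1,\dots\}$,
\begin{gather*}
N_{\Or(2)}=2\NN,\qquad N_\OO=\{0,9\}+4\NN+6\NN,\\
N_\II=\{0,15\}+6\NN+10\NN,\qquad N'=\{3,6\}+4\NN+6\NN .
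\end{gather*}

\begin{thmI}
Let $V$ be any finite-dimensional real representation of $\Or(3)$. The class of a closed subgroup belongs to $\Iso(V)$ if and only if the corresponding condition of Table \ref{tab} holds.
\end{thmI}

\begin{table}[ht]
\caption{Symmetry classes of an arbitrary representation of $\Or(3)$}\label{tab}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|c|l|l|}
\hline
$K$ & Type II: $K\oplus\Zc_2^c$ & Type I: $K$\\ \hline\hline
$\id$ & $\mu_+(1)\geq2+\varepsilon_+$ & $V_-\neq0$ and $\mu(1)\geq2+\varepsilon$\\
$\Zc_j$, $j\ge2$ & $\mu_+(j)\geq1+\varepsilon_+$ & $V_-\neq0$ and $\mu(j)\geq1+\varepsilon$\\
$\DD_j$ $(*)$ & $p_+\geq j$ & two of: $p_+\geq j$;\ \ $p_-\geq j$;\ \ (c) or $p_-\geq2j$\\
$\SO(2)$ & (a) & two of: (a);\ \ (b);\ \ (c)\\
$\TT$ & $\Delta_+$ meets $N'$ & two of: $\Delta_+$ meets $N'$;\ $\Delta_-$ meets $N'$;\ $\Delta_-$ meets $N_\OO$\\
$\Or(2),\OO,\II$ & $\Delta_+$ meets $N_K\setminus\{0\}$ & $\Delta_-$ meets $N_K$ and $\Delta$ meets $N_K\setminus\{0\}$\\
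$\SO(3)$ & always & $0\in\Delta_-$\\ \hline\hline
\multicolumn{3}{|c|}{Type III}\\ \hline
$\Zc_{2j}^-$ & \multicolumn{2}{l|}{$p_-\geq j$ and $\nu(j)\geq1+\varepsilon_+$}\\
$\DD_j^z$ & \multicolumn{2}{l|}{two of: $p_+\geq j$;\ \ $p_-\geq j$;\ \ (b) or $p_-\geq2j$}\\
$\DD_{2j}^d$ $(*)$ & \multicolumn{2}{l|}{$p_-\geq j$}\\
$\Or(2)^-$ & \multicolumn{2}{l|}{(b)}\\
$\OO^-$ & \multicolumn{2}{l|}{$\Delta_-$ meets $N'$}\\ \hline
\end{tabular}

\smallskip
\parbox{14cm}{``Two of'' means at least two of the three conditions. $(*)$ For $j=2$, one requires in addition that $\Delta$ ($\Delta_+$ for type II) have an entry outside $\{0,1,3\}$.}
\end{table}

The type II column gives the classes of an arbitrary representation of $\SO(3)$. For tensor spaces, the table specializes as follows.

\begin{cor}\label{c:three}
Let $\mathbb T^n$ be a tensor space on $\RR^3$, and $E$ the set of its harmonic degrees whose parity is opposite to that of $n$.
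\begin{enumerate}
\item For even $n\geq6$, there are $2n+2$ classes if $E=\emptyset$, and $2n+5$ otherwise.
\item For $n=4$, there are $8$, $11$ or $12$ classes, according as $E=\emptyset$, $E=\{1\}$ or $3\in E$.
\item For odd $n\geq15$, exactly six sets $\Iso(\mathbb T^n)$ occur. There are $(9n-3)/2$ classes if $E=\emptyset$. Otherwise there are $5n+2+e$, where $e$ is the number of true statements among $0\in E$, $E\neq\{0\}$ and $n-1\in E$.
\end{enumerate}
\end{cor}

Part (1) recovers the result of \cite{OA13}, and part (3) may be compared with \cite{OA14}. Part (2) shows that the dichotomy does not extend to order four. The eleven classes occur for the index symmetry $T_{ijkl}=T_{jkli}$.

\subsection{Symmetry classes in higher dimension}

Beyond dimension three, no bounded number of lists suffices, even for coupling tensors of even order.

\begin{prop}\label{p:fail}
Let $d\geq4$ and let $n$ be even. The tensor spaces $\mathbb S^{n-b}\otimes\mathbb S^b$, $0\leq b\leq n/2$, have pairwise different sets of symmetry classes.
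\end{prop}

The number of classes can nevertheless be found asymptotically. Let $r=\lfloor d/2\rfloor$ and $|\lambda|=\sum_i|\lambda_i|$ on $\RR^r$. For a lattice $\Lambda\subset\RR^r$ of rank $r$ and a nontrivial character $\chi:\Lambda\to\{\pm1\}$, let
\begin{itemize}
\item $\rho(\Lambda)$ be the least $t$ such that the vectors of $\Lambda$ of norm at most $t$ generate $\Lambda$;
\item $\rho_\chi(\Lambda)$ be the least $t$ such that the vectors of norm at most $t$ with $\chi=-1$ generate $\Lambda$;
\item $\tau_\chi(\Lambda)$ be the least norm of a nonzero vector with $\chi=1$.
\end{itemize}
Lebesgue measure on $r\times r$ matrices induces a measure $d\Lambda$ on the space $\mathrm{GL}_r(\RR)/\mathrm{GL}_r(\ZZ)$ of lattices. We define three finite positive constants:
\[
\alpha_r=\int_{\rho\leq1}d\Lambda,\qquad
\beta_r=\int\#\{\chi:\rho_\chi\leq1\}\,d\Lambda,\qquad
\gamma_r=\int\#\{\chi:\rho_\chi\leq1<\tau_\chi\}\,d\Lambda .
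\]
Write $\RR^d=\CC^r$ or $\CC^r\oplus\RR$. Let $U=\SO(2)^r$ be the standard maximal torus of $\Or(d)$, and let $\sigma\in\Or(d)$ be complex conjugation.

\begin{thmII}
Let $d\geq4$. For every tensor space $\mathbb T^n$ on $\RR^d$,
\[
\#\Iso(\mathbb T^n)=\frac{\kappa}{2^{r-1}r!}\,n^{r^2}+O\big(n^{r^2-1}\big),
\]
where the implied constant depends only on $d$, and $\kappa$ is given by
\[
\begin{array}{|c||c|c|}\hline
 & n\text{ even} & n\text{ odd}\\ \hline
d\text{ even} & 2^{1-r}\alpha_r & 2^{1-r}\beta_r\\ \hline
d\text{ odd} & 2\alpha_r & 3\alpha_r+2\beta_r-\delta\gamma_r\\ \hline
\end{array}
\]
Here $\delta=1$ if $\sigma$ fixes every $U$-invariant tensor of $\mathbb T^n$, and $\delta=0$ otherwise. All but $O(n^{r^2-1})$ of the classes consist of finite groups which are abelian or generalized dihedral.
\end{thmII}

For odd $d$ and odd $n\geq3$, one has $\delta=1$ for $\mathbb S^n$ and $\delta=0$ for $\mathbb G^n$. Thus the dichotomy survives for the leading term, in every dimension and for both parities: this term is that of $\mathbb S^n$ or that of $\mathbb G^n$.

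For $r=1$, the values $\alpha_1=\beta_1=1$ and $\gamma_1=1/2$ give back the coefficients $2$, $5$ and $9/2$ of Corollary \ref{c:three}. For $r=2$ we shall find $\alpha_2=1/8$, $\beta_2=1/4$ and $\gamma_2=7/128$, whence the following leading terms:
\[
\begin{array}{|c||c|c|}\hline
 & n\text{ even} & n\text{ odd}\\ \hline
d=4 & n^4/64 & n^4/32\\ \hline
d=5 & n^4/16 & 7n^4/32\ \ (\delta=0),\qquad 105n^4/512\ \ (\delta=1)\\ \hline
\end{array}
\]

For tensors of even order without index symmetry there is also an exact criterion.

\begin{thmIII}
Let $d$ be arbitrary and let $n\geq4$ be even. A closed subgroup $H\subset\Or(d)$ is the symmetry group of a tensor in $\mathbb G^n$ if and only if no larger subgroup fixes all the $H$-invariant tensors in $\mathbb G^n$. Equivalently, every family of tensors of order $n$ has the same symmetry group as some single tensor of order $n$. For each $d\geq4$, this fails for $n=2$ and for every odd $n$.
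\end{thmIII}

\subsection{Two coupled laws}

\subsubsection*{Second strain-gradient elasticity}
Mindlin's law \cite{Min65} involves six tensors, of orders $4,5,6,6,7,8$, which were considered separately in \cite{OA13,OA14}. For their direct sum, $p_+=8$ and $p_-=7$. The Clebsch--Gordan rule gives $3,4,6\in\Delta_+$ and $0,3\in\Delta_-$, so that (a), (b) and (c) hold. By Table \ref{tab}, the $21$ groups
\[
\id,\ \Zc_2,\dots,\Zc_8,\ \DD_2,\dots,\DD_8,\ \SO(2),\ \Or(2),\ \TT,\ \OO,\ \II,\ \SO(3)
\]
occur both in type I and in type II. In type III we find $\Zc_{2j}^-$ ($1\le j\leq7$), $\DD_j^z$ ($2\le j\leq8$), $\DD_{2j}^d$ ($2\le j\leq7$), $\Or(2)^-$ and $\OO^-$. The complete law therefore has $21+21+22=64$ classes.

\subsubsection*{Piezoelectricity}
For the elasticity, permittivity and piezoelectricity tensors together, $\Delta_+=(4,2,2,2,0,0,0)$ and $\Delta_-=(3,2,1,1)$. The table gives the eight classes of elasticity in type II, and
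\begin{gather*}
\id,\ \Zc_2,\ \Zc_3,\ \Zc_4,\ \DD_2,\ \DD_3,\ \DD_4,\ \SO(2),\ \Or(2),\\
\Zc_2^-,\ \Zc_4^-,\ \DD_2^z,\ \DD_3^z,\ \DD_4^z,\ \DD_4^d,\ \DD_6^d,\ \Or(2)^-,\ \OO^- .
\end{gather*}
This makes $26$ classes, one more than the number reported in \cite{AO22}.

\section{Mathematical framework}\label{s:frame}

In this section $G$ is a compact Lie group and $V$ an orthogonal representation. Identity components are written $H^0$, centralizers $Z_G(H)$ and normalizers $N_G(H)$. We use the following classical facts.
\begin{itemize}
\item The set $\Iso(V)$ is finite \cite{Bre72}.
\item Nearby homomorphisms between compact Lie groups are conjugate \cite{CF64}. Hence the homomorphisms from a compact Lie group $F$ to $G$ form countably many conjugacy classes, and finitely many if $F$ is finite.
\item The connected semisimple subgroups of $G$ form finitely many conjugacy classes \cite{Ric67}.
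\end{itemize}

\subsection{Saturated subgroups}

For a closed subgroup $H$, let $V^H$ be its space of fixed vectors, and $\overline H$ the group of all elements which fix $V^H$ pointwise. It contains $H$ and is normalized by $N_G(H)$. We call $H$ \emph{saturated} if $\overline H=H$. This is Michel's condition, and every isotropy group satisfies it. The next lemma is a variant of the dimension count of Ihrig and Golubitsky \cite{IG84}.

\begin{lem}\label{l:sat}
Suppose that $H$ is saturated but is not an isotropy group, and let $Z=Z_G(H)^0$. Then there is a closed subgroup $K\supsetneq H$ such that $V^K\neq V^H$ and $Z\cdot V^K$ has nonempty interior in $V^H$.
\end{lem}

\begin{proof}
Fix an isotropy group $L$. If $gLg^{-1}\supset H$, then $h\mapsto g^{-1}hg$ is a homomorphism $H\to L$. If $g$ and $g'$ give $L$-conjugate homomorphisms, then $g'\in Z_G(H)gL$. Hence the isotropy groups containing $H$ form countably many $Z$-conjugacy classes. So $V^H$ is a countable union of closed sets $Z\cdot V^K$ with $K\supsetneq H$, and Baire's theorem applies. Saturation gives $V^K\neq V^H$.
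\end{proof}

\subsection{Subgroups with abelian identity component}

The first part of the next lemma is a form of Jordan's theorem; compare \cite{BW65}. For an abelian group $A$, we write $A^e$ for the subgroup of $e$th powers.

\begin{lem}\label{l:jordan}
Let $U$ be a maximal torus of $G$. There are an even integer $M$ and a constant $C$, depending only on $G$, with the following properties.
\begin{enumerate}
\item Every closed subgroup $H$ with $H^0$ abelian has a closed normal subgroup of index dividing $M$ which is conjugate to a subgroup of $U$.
\item For each closed $A\subset U$, the subgroups containing $A$ as a normal subgroup of index dividing $M$ form at most $C$ conjugacy classes.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ act faithfully and unitarily on $\CC^m$. ``Bounded'' means bounded in terms of $G$.

(1) The class of the extension of $H/H^0$ by the torus $H^0$ has finite order, so $H=H^0F$ with $F$ finite. By Jordan's theorem, $F$ has an abelian subgroup $F_1$ of bounded index. Since $H$ permutes the eigenspaces of $H^0$, the centralizer of $H^0$ in $H$ has index at most $m!$. So $H^0Z_{F_1}(H^0)$ is abelian of bounded index, and so is the intersection $B$ of its conjugates in $H$.

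Now $B$ lies in the group $D$ of elements of $G$ which are diagonal in some orthonormal basis. This group is a real algebraic set defined by equations of bounded degree, so it has a bounded number of components \cite{Mil64}. For an integer $e$ depending only on $G$, the subgroup $B^e$ therefore lies in the torus $D^0$. It is normal in $H$, and $[B:B^e]\leq e^m$.

(2) The eigenspaces of $A$ in $\CC^m$ are sums of eigenspaces of $U$, so there are finitely many possibilities for them. The group $Z_G(A)$ consists of the elements which preserve each of them, and $N=N_G(A)$ permutes them. Let $Z_1$ be the centre of $Z_G(A)$, and $Z_2=AZ_1^0\subset Z_1$. As $A$ varies, the pair $(N,Z_2)$ takes finitely many values. The quotient $Y=Z_2/A$ is a normal torus of $N/A$, of dimension at most $\dim G$.

Each subgroup to be counted corresponds to the image of a homomorphism $F\to N/A$, where $F$ is a group of order dividing $M$. Up to conjugacy, there are boundedly many possibilities for $F$ and for the induced homomorphism $F\to N/Z_2$. The lifts of a given one, if there are any, are classified up to $Y$-conjugacy by $H^1(F,Y)$. This group is killed by $M$ and $Y$ is divisible. It is therefore a quotient of $H^1(F,Y[M])$, where the $M$-torsion subgroup $Y[M]$ has order at most $M^{\dim G}$. So its order is bounded.
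\end{proof}

For $v\in V$, let $\Lambda(v)$ be the group of characters of $U$ generated by the weights in which $v$ has a nonzero component. If $H$ is the isotropy group of $v$, then $H\cap U$ is the common kernel $\Lambda(v)^\perp$ of these characters. Thus $\Lambda(v)$ depends only on $H$; we call it the \emph{lattice of $H$}.

\begin{cor}\label{c:fibre}
One can choose a representative of each isotropy class with abelian identity component so that each lattice is obtained a number of times bounded in terms of $G$ alone.
\end{cor}

\begin{proof}
Choose $H$ so that the subgroup $A$ given by Lemma \ref{l:jordan}(1) lies in $U$. Then $A$ lies between $H\cap U$ and $(H\cap U)^M$, whose index in $H\cap U$ is at most $M^{\dim U}$. So the lattice leaves boundedly many choices for $A$, and Lemma \ref{l:jordan}(2) applies.
\end{proof}

\section{Isotropy classes of $\Or(3)$-representations}\label{s:three}

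Let $\pi:\Or(3)\to\SO(3)$ be the projection with kernel $\{\pm\id\}$, and let $\Gamma=\Or(2)\oplus\Zc_2^c$ be the stabilizer of the axis $Oz$.

\subsection{Axial lines and modes}

Under $\SO(2)$, the space $\mathbb H^k_\pm$ splits into an \emph{axial line}, of weight $0$, and $k$ planes, the \emph{modes} of weights $m=1,\dots,k$. The rotation $\rr_\theta$ turns the mode of weight $m$ through $m\theta$. The half-turn $\bs$ acts on the axial line as $(-1)^k$, and both $\bs$ and $-\bs$ act on each mode as reflections. A nonzero vector in one of these subspaces is said to be of type $(k,m)$.

\begin{lem}\label{l:axis}
The isotropy group of a vector of type $(k,m)$ with $k\geq1$ lies in $\Gamma$, unless $(k,m)$ is $(1,1)$, $(2,1)$ or $(3,2)$.
\end{lem}

\begin{proof}
On the sphere, the vector is a multiple of $P_k^m(\cos\theta)\cos(m\varphi-\varphi_0)$. Its zero set consists of $m$ great circles through the poles and $k-m$ parallels, and is preserved by the isotropy group. If $k-m\geq2$, some of these circles are not great circles, and all of those have axis $Oz$. If $k=m\geq2$, the poles are the only crossing points. If $k=m+1\geq4$, they are the only points on at least three circles. For $(1,0)$ the zero set is the equator.
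\end{proof}

We shall repeatedly use an elementary rule. Suppose that $H$ is normal in $N$ and $N/H\simeq\Zc_2\times\Zc_2$. Then
\begin{equation}\label{e:two}
\overline H\cap N=H\iff\text{at least two nontrivial characters of $N/H$ occur in $V^H$.}
\end{equation}

The group $K\oplus\Zc_2^c$ is an isotropy group in $V$ exactly when $K$ is an $\SO(3)$-isotropy group in $V_+$, that is, when $K$ is an $\Or(3)$-isotropy group in $V_+\oplus\mathbb H^0_-$. The type II column of Table \ref{tab} therefore follows from the type I column, with $\Delta_-=(0)$. We treat types I and III.

\subsection{Groups with non-cyclic projection}

If $\pi(H)$ is not a finite cyclic group, then $Z_{\Or(3)}(H)^0\subset H$. By Lemma \ref{l:sat}, $H$ is an isotropy group if and only if it is saturated.

\subsubsection*{Maximal projections}
The classical series $\sum_k\dim(\mathbb H^k)^Kt^k$ for $K=\TT,\OO,\II$ are
\[
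\frac{1+t^3+t^6+t^9}{(1-t^4)(1-t^6)},\qquad\frac{1+t^9}{(1-t^4)(1-t^6)},\qquad\frac{1+t^{15}}{(1-t^6)(1-t^{10})};
\]
they follow from the trace formulas of \cite{IG84}. Hence $N_K$ is the set of degrees having a nonzero $K$-invariant, for $K=\Or(2),\OO,\II$. Likewise $N'$ is the set of degrees in which the nontrivial character of $\OO/\TT$ occurs.

Suppose that $\pi(H)$ is one of the maximal subgroups $\Or(2),\OO,\II$. Then $H$ is saturated if and only if $\overline H$ contains neither $-\id$ nor $\SO(3)$. This means that $V_-^H\neq0$ and that $V^H$ has a nonzero component of positive degree. For $\Or(2)^-$ and $\OO^-$, the first condition implies the second. The group $\SO(3)$ is saturated if and only if $V_-^{\SO(3)}\neq0$. These are the conditions of the table.

\subsubsection*{The groups $\SO(2)$ and $\TT$}
For $H=\SO(2)$, apply \eqref{e:two} with $N=\Gamma$. The three characters occur under conditions (a), (b) and (c) respectively. If two of these hold, then $V^H$ contains an axial line of odd degree, and $\overline H\subset N$ by Lemma \ref{l:axis}.

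For $H=\TT$, take $N=\OO\oplus\Zc_2^c$. The three characters occur under the three conditions of the table. If two of these hold, then $\overline H\not\supset\SO(3)$. The group $\pi(\overline H)$ contains $\TT$ and is normalized by $\OO$, so it is not icosahedral. Hence $\overline H\subset N$.

\subsubsection*{The groups $\DD_j$ and $\DD_j^z$}
The space $V^H$ is the sum of one line in each mode of weight divisible by $j$, and of certain axial lines. In $V_-$, the latter are those of even degree for $\DD_j$, and of odd degree for $\DD_j^z$. Take $N=\DD_{2j}\oplus\Zc_2^c$, so that $N/H$ is generated by $\rr_{\pi/j}$ and $-\id$. The signs $(-,+)$, $(-,-)$ and $(+,-)$ occur under the three conditions of the table. By \eqref{e:two}, two of them are necessary.

Suppose that two hold. Then $V^H$ contains a vector of weight $j$. An element $\pm\rr_\theta$ fixing it has $j\theta\in\pi\ZZ$, so $\overline H\cap\Gamma\subset N$ and thus $\overline H\cap\Gamma=H$. Lemma \ref{l:axis} gives $\overline H\subset\Gamma$ if $j\geq3$, or if $j=2$ and some degree lies outside $\{0,1,3\}$.

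There remains the case where $j=2$ and all degrees lie in $\{0,1,3\}$. For $\DD_2^z$, any two of the conditions force (b), so Lemma \ref{l:axis} applies to an axial line. For $\DD_2$, the space $V^H$ is spanned by constants and copies of $xyz$. It is fixed by $\TT$, so $H$ is not saturated.

\subsubsection*{The groups $\DD_{2j}^d$}
Here $V_+^H$ is the sum of the axial lines of even degree and of one line in each mode of weight $0$ modulo $2j$. The space $V_-^H$ has one line in each mode of weight $j$ modulo $2j$. So $-\id\notin\overline H$ if and only if $p_-\geq j$. In that case, as above, $\overline H\cap\Gamma$ lies in $\DD_{2j}\oplus\Zc_2^c=H\cup(-H)$, and so equals $H$.

Lemma \ref{l:axis} concludes if $j\geq3$. If $j=2$, a degree $k\notin\{0,1,3\}$ supplies a fixed vector of type $(k,2)$ in $V_-$, or of type $(2,0)$ or $(k,4)$ in $V_+$, and the lemma applies again. If there is no such degree, $V^H$ is spanned by constants in $V_+$ and copies of $xyz$ in $V_-$, and is fixed by $\OO^-$.

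\subsection{Groups with nontrivial cyclic projection}

Let $H=\Zc_j$ ($j\geq2$) or $H=\Zc_{2j}^-$ ($j\geq1$). Then $V^H=W_0\oplus W$. In the first case, $W_0$ is the sum of all axial lines and $W$ is a sum of $\mu(j)$ modes. In the second, $W_0$ is the sum of the axial lines of $V_+$ and $W$ is a sum of $\nu(j)$ modes.

\begin{lem}
The group $H$ is saturated if and only if $V_-^H\neq0$ and $W\neq0$.
\end{lem}

\begin{proof}
If one of the conditions fails, $\overline H$ contains $-\id$ or $\SO(2)$. If both hold, $W$ contains a mode of weight $j$. The group $\pi(\overline H)$ is normalized by $\SO(2)$ and does not contain it. So it is finite, is centralized by $\SO(2)$, and lies in $\SO(2)$. Every element of $\overline H$ is then $\pm\rr_\theta$ with $j\theta\in\pi\ZZ$. For $\Zc_{2j}^-$ we conclude because $-\id\notin\overline H$. For $\Zc_j$, an axial line of $V_-$ forces the sign $+$, and then $j\theta\in2\pi\ZZ$.
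\end{proof}

A saturated group may fail to occur because a rotation can absorb the phase of one mode. For irreducible representations this is a known defect of Michel's criterion \cite{IG84,LS01}. We show that there is no other obstruction.

\begin{lem}
Suppose that $H$ is saturated. It fails to be an isotropy group if and only if $W$ is a single mode and one of $\pm\bs$ acts trivially on $W_0$.
\end{lem}

\begin{proof}
Under these two conditions, the elements $\pm\rr_\theta\bs$, with the appropriate sign, fix $W_0$ and induce all the reflections of $W$. So every vector of $V^H$ is fixed by an element outside $H$.

Conversely, let $K$ be given by Lemma \ref{l:sat}, with $Z=\SO(2)$. Then $V^K$ is a hyperplane of $V^H$ which is not $\SO(2)$-stable. Let $J\in\mathfrak{so}(3)$ generate $\SO(2)$, and let $\bar J$ be its average under the adjoint action of $K$. Being fixed by $H$, it is a multiple of $J$. If it were nonzero, $K$ would commute with $\SO(2)$ and $V^K$ would be stable. Hence $\bar J=0$, and
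\[
\langle Ju,v\rangle=\langle\bar Ju,v\rangle=0\qquad(u,v\in V^K).
\]
On $V^H$, the alternating form $\langle Ju,v\rangle$ has kernel $W_0$ and rank $\dim W>0$. Since it vanishes on a hyperplane, its rank is two and the hyperplane contains its kernel. Thus $W$ is a single mode and $K$ fixes $W_0$.

If $W_0$ has only components of degree $0$, then $\bs$ fixes it. Otherwise $K\subset\Gamma$ by Lemma \ref{l:axis}. Since $\bar J=0$, the group $K$ then contains some $\pm\rr_\theta\bs$, and $\pm\bs$ fixes $W_0$.
\end{proof}

The element $\bs$ fixes all axial lines exactly when (a) and (b) both fail, and $-\bs$ does so exactly when (a) and (c) both fail. The condition on $W_0$ is therefore $\varepsilon=1$ for $\Zc_j$, and $\varepsilon_+=1$ for $\Zc_{2j}^-$. This gives the two rows of the table.

\subsection{The trivial group}

The condition $V_-\neq0$ is necessary; assume it. An element $g\neq\pm\id$ acts on $\mathbb H^k_\pm$ with eigenvalues $\eta e^{im\theta}$, $|m|\leq k$, where $\eta=\pm1$ and $e^{i\theta}\neq1$. Two consecutive eigenvalues cannot both be $1$, so $V^g$ has codimension at least $\mu(1)$.

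Suppose that $\mu(1)\geq3$. A nontrivial closed subgroup contains a nontrivial element of finite order. Such elements form countably many conjugacy classes, each of dimension at most two. As $V^{-\id}\neq V$, almost every vector has trivial isotropy group.

If $\mu(1)\leq1$, every vector is fixed by a circle of rotations. If $\mu(1)=2$ and $2\in\Delta$, then $\varepsilon=1$ and every vector is fixed by a conjugate of $\DD_2$.

In the remaining case, $V$ consists of two components $u,w$ of degree one and of components of degree zero. Take $u,w$ independent and not orthogonal, and the other components nonzero. No nontrivial rotation fixes this vector. If $0\in\Delta_-$, or if $u$ and $w$ have opposite parities, then $\varepsilon=0$, and an improper element changes the sign of a component of degree zero or of $u\cdot w$. So the isotropy group is trivial. Otherwise $\Delta_-=(1,1)$ and $\varepsilon=1$, and every vector is fixed by the reflection in a plane containing $u$ and $w$. This completes the proof of Theorem I. \qed

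\subsection{Proof of Corollary \ref{c:three}}

The degree $n$ occurs exactly once in $\mathbb T^n$, each of $n-2,n-4,\dots$ occurs, and no degree exceeds $n$.

For even $n\geq4$ we have $V_-=0$, and we read the type II column. The groups $\id$, $\Zc_j$ ($j\leq n-2$), $\DD_j$ ($j\leq n$), $\Or(2)$, $\OO$ and $\SO(3)$ always occur. The groups $\Zc_{n-1}$, $\Zc_n$ and $\SO(2)$ occur exactly when $E\neq\emptyset$. The group $\II$ occurs exactly when $n\geq6$, and $\TT$ exactly when $n\geq6$ or $3\in E$. This proves (1) and (2).

For the symmetry $T_{ijkl}=T_{jkli}$, the multiplicity of a weight $m$ is the number of cyclic words of length four in $\{-1,0,1\}$ with sum $m$. For $m=4,\dots,0$ these numbers are $1,1,3,4,6$. Hence $\Delta=(4,2,2,1,0,0)$ and $E=\{1\}$.

For odd $n\geq15$ we have $V_+=0$. The following groups always occur: $\Or(3)$, $\id$, $\TT$, $\OO$, $\II$, $\Or(2)^-$, $\OO^-$, and
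\[
\Zc_j\ (2\leq j\leq n-2),\quad \DD_j\ (2\leq j\leq n/2),\quad \Zc_{2j}^-\ (1\leq j\leq n-2),\quad \DD_j^z,\ \DD_{2j}^d\ (2\leq j\leq n).
\]
These are $(9n-3)/2$ classes. If $E\neq\emptyset$, one adds $\Zc_{n-1}$, $\Zc_n$, $\SO(2)$ and $\DD_j$ for $n/2<j\leq n$, which makes $5n+2$. Finally, $\SO(3)$ occurs when $0\in E$, $\Or(2)$ when $E$ has a positive element, and $\Zc_{2(n-1)}^-$ when $n-1\in E$. This leaves six cases. All of them occur, because $\mathbb G^n$ contains every degree from $0$ to $n$. \qed

\section{Isotropy classes of tensors in any dimension}\label{s:any}

We write $\KK$ for the algebra of quaternions and $\mathrm{Sp}(1)$ for its group of elements of norm one.

\subsection{Failure of the dichotomy}

\begin{proof}[Proof of Proposition \ref{p:fail}]
Write $x=(x',x'')\in\KK\oplus\RR^{d-4}$, and let $L=\mathrm{Sp}(1)$ act on $\KK$ by left multiplication. Then $\SO(4)=L\rtimes\SO(3)$, where $\SO(3)$ is the automorphism group of $\KK$. Let $V=\mathbb S^{n-b}\otimes\mathbb S^b$. The isotropy groups of $\SO(3)$ in $V^L$ are the groups $H\cap\SO(3)$, where $H$ runs through the isotropy groups in $V$ which contain $L$. So $\Iso(V)$ determines them.

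By Table \ref{tab}, these groups determine the highest harmonic degree $p$ of $V^L$. Indeed, if some $\DD_j$ occurs, then $p$ is the largest such $j$. Otherwise $p$ is $1$ or $0$, according as $\SO(2)$ occurs or not.

It remains to show that $p=b$. View $V$ as the space of polynomials $f(x,y)$ of bidegree $(n-b,b)$. Restriction to real $x'$ is injective on $V^L$ and is $\SO(3)$-equivariant. After restriction, $\SO(3)$ acts only on $\operatorname{Im}y'$, in which the degree is at most $b$. So $p\leq b$. The polynomials $(\bar x'x')^{n/2-b}\,h(\operatorname{Im}\bar x'y')$, with $h$ harmonic of degree $b$, show that $p\geq b$.
\end{proof}

\subsection{The number of classes}

We prove Theorem II. Let $V=\mathbb T^n$ and $r\geq2$. The centralizer $U'$ of $U$ in $\Or(d)$ is $U$ for even $d$, and $U\times\{\pm\id\}$ for odd $d$. The quotient $\mathcal W=N_{\Or(d)}(U)/U'$ is the group of the $2^rr!$ signed permutations of the character group $\ZZ^r$. The preimage of $\{\pm1\}\subset\mathcal W$ is $\widetilde U=U'\rtimes\langle\sigma\rangle$, and $\sigma$ acts on $U'$ by inversion.

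All the weights of $\mathbb G^n$ lie in
\[
\Pi_n=\{\lambda\in\ZZ^r:\ |\lambda|\leq n,\ \text{and }|\lambda|\equiv n\bmod2\text{ if $d$ is even}\}.
\]
Monomials in $z_i,\bar z_i$, and $x_d$ if $d$ is odd, show that every $\lambda\in\Pi_n$ is a weight of $\mathbb S^n$. Its multiplicity is at least two if $\lambda\in\Pi_{n-2}$, since a monomial of degree $n-2$ can be multiplied by $z_1\bar z_1$ or by $z_2\bar z_2$.

Call a subgroup $\Lambda\subset\ZZ^r$ \emph{admissible} if it is generated by $\Lambda\cap\Pi_n$. The lattice of any isotropy group is admissible. Let $M$ be given by Lemma \ref{l:jordan} for $\Or(d)$. Call an admissible lattice \emph{regular} if
\begin{enumerate}
\item[(R1)] it has rank $r$ and no nonzero vector of norm at most $2M$;
\item[(R2)] its stabilizer in $\mathcal W$ is $\{\pm1\}$;
\item[(R3)] none of the numbers $\rho(\Lambda)$, $\rho_\chi(\Lambda)$ lies in $(n-2,n]$.
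\end{enumerate}
Call an isotropy class regular if one of its members has a regular lattice. Lemma \ref{l:irr} in the appendix shows that only $O(n^{r^2-1})$ admissible lattices are not regular.

\begin{lem}\label{l:rest}
There are $O(n^{r^2-1})$ isotropy classes which are not regular.
\end{lem}

\begin{proof}
For classes with abelian identity component, this follows from Corollary \ref{c:fibre} and Lemma \ref{l:irr}.

For the other classes $[H]$, we may suppose that $S=[H^0,H^0]$ belongs to a fixed finite list of nontrivial semisimple groups. Then $H/S$ is an isotropy group of $G_S=N_{\Or(d)}(S)/S$ in $V^S$, and its identity component is abelian. The rank $q$ of $G_S$ is at most $r-1$. A maximal torus of $G_S$ is a quotient of a torus of $\Or(d)$, so its weights in $V^S$ have norm $O(n)$. A lattice generated by such weights has a basis of at most $q$ vectors of norm $O(n)$. There are thus $O(n^{q^2})$ lattices, and Corollary \ref{c:fibre} applied to $G_S$ gives $O(n^{(r-1)^2})$ classes.
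\end{proof}

\begin{lem}\label{l:reg}
An isotropy group $H$ with regular lattice $\Lambda$ is a finite subgroup of $\widetilde U$. If $gHg^{-1}$ also has a regular lattice, then $g$ normalizes $U$.
\end{lem}

\begin{proof}
The group $A=H\cap U=\Lambda^\perp$ is finite. The roots of $\Or(d)$ have norm at most $2$. By (R1), they have distinct and nontrivial restrictions to $A$. The complexified Lie algebra of $H$ is $A$-stable and meets that of $U$ trivially, so it is a sum of root spaces. If it contained one, it would contain the conjugate root space, and hence their bracket, which is nonzero and tangent to $U$. So $H$ is finite.

By (R1) again, the $d$ weights of $U$ in $\CC^d$ have distinct restrictions to $A^M$. Thus $A^M$ has the same $d$ eigenlines as $U$. The group preserving each of these lines is $U'$, so any orthogonal map permuting them normalizes $U$. Let $B$ be a normal abelian subgroup of $H$ of index dividing $M$. It contains $A^M$, so its eigenspaces are these same lines. Hence $H$ normalizes $U$, and therefore preserves $A$ and $\Lambda$. By (R2), $H\subset\widetilde U$.

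The squares of elements of $H$ lie in $U$ and include $A^M$, since $M$ is even. Their common eigenlines are therefore those of $U$. The same holds for $gHg^{-1}$, so $g$ permutes these lines.
\end{proof}

For regular $\Lambda$, let $f(\Lambda)$ be the number of $\widetilde U$-conjugacy classes of isotropy groups with lattice $\Lambda$. By (R2), the $\mathcal W$-orbit of $\Lambda$ has $2^{r-1}r!$ elements. The two lemmas give the last assertion of Theorem II, and
\begin{equation}\label{e:sum}
\#\Iso(V)=\frac1{2^{r-1}r!}\sum_{\Lambda\text{ regular}}f(\Lambda)+O(n^{r^2-1}).
\end{equation}

\begin{lem}\label{l:f}
Let $\Lambda$ be regular. If $d$ or $n$ is even, then $f(\Lambda)=2$. If both are odd, then
\[
f(\Lambda)=3+2\,\#\{\chi:\rho_\chi(\Lambda)\leq n\}-\delta\,\#\{\chi:\rho_\chi(\Lambda)\leq n<\tau_\chi(\Lambda)\}.
\]
\end{lem}

\begin{proof}
Put $A=\Lambda^\perp$ and $\Xi_0=\Lambda\cap\Pi_n\setminus\{0\}$. Then $V^A$ is the sum of $V^U$ and of one subspace $V_\lambda$ for each pair $\pm\lambda\in\Xi_0$. We can identify $V_\lambda$ with $\CC^{m_\lambda}$ so that $U$ acts through $\lambda$ and $\sigma$ by complex conjugation.

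Let $\Xi=-\Xi$ be a subset of $\Xi_0$ which generates $\Lambda$ and meets $\Pi_{n-2}$. By (R3), $\Xi_0$ is such a set. Let $v_\Xi$ have a nonzero real component in each $V_\lambda$ with $\lambda\in\Xi$, and no other component. Let $v'_\Xi$ be obtained by replacing one component for which $m_\lambda\geq2$ by $(1,i,0,\dots,0)$. Both vectors have lattice $\Lambda$, so their isotropy groups lie in $\widetilde U$. The first is fixed by $\sigma$, and the second by no element of $U'\sigma$. Note also that all the elements of $U\sigma$ are conjugate under $U$.

Let $H$ be an isotropy group with lattice $\Lambda$. If $d$ is even, then $H\cap U'=A$. If $d$ is odd and $n$ is even, then $H\cap U'=A\times\{\pm\id\}$. In both cases $H$ is this group, or is $U$-conjugate to its extension by $\sigma$. The vectors $v'_{\Xi_0}$ and $v_{\Xi_0}$ realize these two possibilities.

Now let $d$ and $n$ be odd, so that $-\id$ acts as $-1$ and does not belong to $H$. There are two cases.

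\emph{Case 1: $H\cap U'=A\cup(-u)A$, with $u\in U\setminus A$ and $u^2\in A$.} These groups are normal in $\widetilde U$. They correspond bijectively to the nontrivial characters $\chi:\Lambda\to\{\pm1\}$, by $\chi(\lambda)=\lambda(u)$. A vector fixed by such a group has all its weights in $\Xi_\chi=\{\lambda\in\Xi_0:\chi(\lambda)=-1\}$, so $\rho_\chi\leq n$ is necessary. As before, $H$ is $H\cap U'$ or is $U$-conjugate to its extension by $\sigma$. If $\rho_\chi\leq n$, then $\Xi_\chi$ meets $\Pi_{n-2}$ by (R3), and $v'_{\Xi_\chi}$ and $v_{\Xi_\chi}$ realize both classes.

\emph{Case 2: $H\cap U'=A$.} Then $H$ is $\widetilde U$-conjugate to exactly one of $A$, $\langle A,\sigma\rangle$ and $\langle A,-\sigma\rangle$. No element of $-U$ fixes a vector with a nonzero component in $V^U$. So the first two groups are realized by $v'_{\Xi_0}+x_d^n$ and $v_{\Xi_0}+x_d^n$. If $\delta=0$, the third is realized by $iv_{\Xi_0}+v_0$, where $v_0\in V^U$ and $\sigma v_0=-v_0\neq0$.

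If $\delta=1$, a vector fixed by $\langle A,-\sigma\rangle$ has no component in $V^U$. If some $\chi$ equals $-1$ on all of $\Xi_0$, every such vector is fixed by the corresponding $-u$, and the third group does not occur. If there is no such $\chi$, then $iv_{\Xi_0}$ realizes it. Such a character is unique when it exists, and it is characterized by $\rho_\chi\leq n<\tau_\chi$.
\end{proof}

\begin{proof}[End of the proof of Theorem II]
The expressions in Lemma \ref{l:f} are bounded. By Lemma \ref{l:irr}, we may sum them in \eqref{e:sum} over all admissible lattices of rank $r$. We count these with Corollary \ref{c:count}, all errors being $O(n^{r^2-1})$.

For odd $d$, admissibility means $\rho\leq n$, and $\rho\le\rho_\chi$. The sum is therefore $2\alpha_rn^{r^2}$ for even $n$, and $(3\alpha_r+2\beta_r-\delta\gamma_r)n^{r^2}$ for odd $n$.

For even $d$, let $\chi_0(\lambda)=(-1)^{|\lambda|}$. If $n$ is even, admissibility means that $\chi_0$ is trivial on $\Lambda$ and $\rho\leq n$. If $n$ is odd, it means that $\chi_0$ is nontrivial on $\Lambda$ and $\rho_{\chi_0}\leq n$. The sums are $2^{1-r}\alpha_rn^{r^2}$ and $2^{1-r}\beta_rn^{r^2}$ respectively.
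\end{proof}

\subsection{Even-order tensors without index symmetry}

\begin{proof}[Proof of Theorem III]
The symmetry groups of families of tensors are exactly the saturated subgroups, so the two formulations agree. Let $n=2m$ with $m\geq2$, and identify $V=\mathbb G^n$ with $\operatorname{End}(\mathbb E)$, where $\mathbb E=\otimes^m\RR^d$. Suppose that $H$ is saturated but is not an isotropy group, and take $K$ and $Z$ from Lemma \ref{l:sat}.

The commutant $\mathcal A=V^H$ is a product of matrix algebras $M_k(\mathbb D)$ with $\mathbb D=\RR$, $\CC$ or $\KK$, on which transposition is the conjugate transpose. The space $\mathcal B=V^K$ is a proper unital subalgebra, stable under transposition. The group $Z$ acts on $\mathbb E$ by orthogonal elements of $\mathcal A$, and on $\mathcal A$ by conjugation, so it preserves each factor. Call the factors $M_1(\KK)$ \emph{exceptional}.

We claim that, for a dense set of $x\in\mathcal A$, the unital algebra generated by $x$ and $x^T$ contains every non-exceptional factor and the unit of every exceptional one. This is the usual construction of a single generator of a matrix algebra. After a perturbation and an orthonormal change of basis in each factor, $x+x^T$ is diagonal with all its entries distinct. The algebra then contains the diagonal matrix units $e_{pp}$, hence each $x_{pq}e_{pq}$ and its transpose. Perturb $x-x^T$ so that, in each factor,
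\begin{itemize}
\item $x_{1q}\neq0$ for $q\geq2$;
\item $x_{11}\notin\RR$ if $\mathbb D\neq\RR$;
\item $x_{11}$ does not commute with $x_{12}x_{22}\bar x_{12}$ if $\mathbb D=\KK$ and $k\geq2$.
\end{itemize}
In a non-exceptional factor, the algebra then contains $\mathbb De_{11}$, and so the whole factor. This proves the claim.

The property in the claim is $Z$-invariant, and $Z\cdot\mathcal B$ has nonempty interior. So $\mathcal B$ contains such an $x$. Thus $\mathcal B$ is the product of the non-exceptional factors and of subalgebras of the exceptional ones. One of these subalgebras is proper, hence of dimension at most two, and its $Z$-conjugates cover an open subset of $\KK$. The image of $Z$ in the corresponding $\mathrm{Sp}(1)$ has dimension at least two, so it is all of $\mathrm{Sp}(1)$. If $Y$ is the complex irreducible representation of $H$ belonging to this factor, then $\operatorname{Hom}_H(Y,\mathbb E_\CC)$ is an irreducible representation of $Z$ of dimension two.

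Write $\CC^d=\bigoplus_jX_j\otimes M_j$, where the $X_j$ are distinct irreducible representations of $H$ and the $M_j$ are representations of $Z$. Then
\[
\operatorname{Hom}_H(Y,\mathbb E_\CC)=\bigoplus_{j_1,\dots,j_m}\operatorname{Hom}_H(Y,X_{j_1}\otimes\dots\otimes X_{j_m})\otimes M_{j_1}\otimes\dots\otimes M_{j_m}.
\]
By irreducibility, exactly one summand is nonzero and its first factor has dimension one. Permuting the indices preserves nonvanishing, so they all have the same value $j$. Hence $2=(\dim M_j)^m$, which is impossible for $m\geq2$.

It remains to treat the other orders, with $d\geq4$. For $n=2$, take $H=\mathrm{Sp}(1)\times\Or(d-4)$, with $\mathrm{Sp}(1)$ acting on $\KK$ from the left. Its invariants are the endomorphisms which are right multiplications on $\KK$ and scalars on $\RR^{d-4}$. Their common symmetry group is $H$, but each of them commutes with a circle of right multiplications.

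For odd $n$, take $H=\Zc_n\times\Or(d-2)$, acting on $\CC\oplus\RR^{d-2}$. A nonzero component of an invariant tensor has an even number of indices in $\RR^{d-2}$. Its weights under $\SO(2)$ are therefore odd multiples of $n$, hence $\pm n$. The invariants are thus the polynomials $\operatorname{Re}(cz^n)$, $c\in\CC$. Their common symmetry group is $H$, but each is fixed by a reflection of $\CC$.
\end{proof}

\section{Conclusion}

In dimension three, the symmetry classes of any linear law can be read directly from its harmonic degrees. The dichotomy of \cite{OA13} is one case of this rule. In higher dimension, the dichotomy fails for the sets of classes but holds for the leading term of their number, which has degree $\lfloor d/2\rfloor^2$ in the order.

For $d\geq4$ our count is asymptotic rather than exact, and the constants have been evaluated in closed form only for $d\leq5$. The next term of the expansion, and its dependence on the index symmetries, remain to be determined.

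\appendix

\section{Counting lattices}

\subsection{Reduced bases}

Let $r\geq2$. As is classical (see for instance \cite{Sch68}), we count lattices through their reduced bases. We regard a basis as a matrix $B$ with columns $b_1,\dots,b_r$, and use the following facts from Minkowski's reduction theory \cite[Chapter 12]{Cas78}. The reduced bases, taken without sign normalization, form a cone $\mathcal R\subset\mathrm{GL}_r(\RR)$ defined by finitely many quadratic inequalities. Every lattice has a reduced basis. Off the boundary of $\mathcal R$, this basis is unique up to the $2^r$ changes of sign. For $B\in\mathcal R$ and $x\in\RR^r$,
\begin{equation}\label{e:red}
|b_1|\leq C|b_i|,\qquad |b_i|\leq C\rho(B\ZZ^r),\qquad |x_i|\,|b_i|\leq C|Bx| ,
\end{equation}
where $C$ depends only on $r$. In particular, $d\Lambda$ is $2^{-r}$ times Lebesgue measure on $\mathcal R$, and $\alpha_r,\beta_r,\gamma_r$ are finite. The lattices close to $\frac34\ZZ^r$ show that they are positive.

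Call $\phi:\mathrm{GL}_r(\RR)\to(0,\infty)$ a \emph{gauge} if $\phi(B)\geq\rho(B\ZZ^r)$ and $\phi(gB)\leq\|g\|\phi(B)$ for all $g$ and $B$, where $\|g\|$ is the operator norm for $|\cdot|$. A gauge is continuous and homogeneous of degree one. For a fixed nontrivial character $\chi$ of $\ZZ^r$, transported to $B\ZZ^r$, the functions $\rho$, $\rho_\chi$ and $\max(\rho_\chi,\tau_\chi)$ are gauges.

\begin{lem}\label{l:count}
Let $\phi$ be a gauge, and $D_t=\{B\in\mathcal R:\phi(B)\leq t\}$. For $t\geq1$, the number of integer matrices of $D_t$ in a given class modulo $2$ is
\[
2^{-r^2}\operatorname{vol}(D_1)\,t^{r^2}+O(t^{r^2-1}).
\]
\end{lem}

\begin{proof}
The cubes of side $2$ centred at the matrices of the class tile the space. It suffices to bound the number of cubes which meet both $D_t$ and its complement. By \eqref{e:red} they lie in a ball of radius $O(t)$. In this ball, $O(t^{r^2-1})$ cubes meet a fixed algebraic hypersurface \cite{Won93}. We may therefore discard those which meet the boundary of $\mathcal R$ or the set $\det=0$. We also discard the $O(t^{r(r-1)})$ cubes containing a matrix with $|b_1|\leq C_1$, where $C_1$ is a large constant.

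Each remaining cube lies in $\mathcal R$ and contains a matrix $B_0$ with $\phi(B_0)=t$. For any $B$ in the cube, \eqref{e:red} gives $\|B^{-1}\|=O(1/|b_1|)$, and the same bound holds for $B_0^{-1}$. So $B_0B^{-1}$ and $BB_0^{-1}$ have norm at most $1+O(1/|b_1|)$. If $C_1$ is large enough, it follows that
\[
\phi(B)\leq2t,\qquad|\phi(B)-t|\leq C_2\,\phi(B)/|b_1| .
\]
Write $B=uB'$ with $\phi(B')=1$. Lebesgue measure on $\mathcal R$ becomes $u^{r^2-1}du\,d\omega(B')$, and the inequalities become $u\leq2t$ and $|u-t|\leq C_2/|b_1'|$. The total volume of the remaining cubes is therefore at most
\[
2C_2(2t)^{r^2-1}\int\frac{d\omega(B')}{|b'_1|}
=2C_2(2t)^{r^2-1}(r^2-1)\int_{D_1}\frac{dB}{|b_1|}.
\]
The last integral is finite, because $D_1$ is bounded and $r\geq2$.
\end{proof}

\begin{cor}\label{c:count}
Up to errors $O(t^{r^2-1})$, the following counts hold for lattices $\Lambda\subset\ZZ^r$ of rank $r$.
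\begin{enumerate}
\item There are $\alpha_rt^{r^2}$ lattices with $\rho\leq t$, $\beta_rt^{r^2}$ pairs $(\Lambda,\chi)$ with $\rho_\chi\leq t$, and $\gamma_rt^{r^2}$ pairs with $\rho_\chi\leq t<\tau_\chi$.
\item Let $\chi_0(\lambda)=(-1)^{|\lambda|}$. There are $2^{-r}\alpha_rt^{r^2}$ lattices on which $\chi_0$ is trivial and $\rho\leq t$, and $2^{-r}\beta_rt^{r^2}$ lattices on which $\chi_0$ is nontrivial and $\rho_{\chi_0}\leq t$.
\end{enumerate}
\end{cor}

\begin{proof}
Bases on the boundary of $\mathcal R$ contribute $O(t^{r^2-1})$. For (1), sum Lemma \ref{l:count} over the classes modulo $2$ and, for pairs, over the characters of $\ZZ^r$. The third count is the difference of the counts for $\rho_\chi$ and $\max(\rho_\chi,\tau_\chi)$. For (2), the character $x\mapsto\chi_0(Bx)$ is determined by the parities of the column sums of $B$. Each of the $2^r$ characters arises from the same number of classes modulo $2$.
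\end{proof}

\begin{lem}\label{l:irr}
There are $O(n^{r^2-1})$ admissible lattices which are not regular.
\end{lem}

\begin{proof}
An admissible lattice has a reduced basis of vectors of norm $O(n)$. If (R1) fails, this basis has fewer than $r$ vectors, or $b_1$ is bounded. This gives $O(n^{r(r-1)})$ lattices.

If the rank is $r$ and (R2) fails, then $wb_1=\sum_ix_ib_i$ for some $w\in\mathcal W\setminus\{\pm1\}$ and $x\in\ZZ^r$. By \eqref{e:red}, $x$ is bounded. Since $w$ is not a scalar, this is a nontrivial linear condition on $B$, taken from a fixed finite list. This gives $O(n^{r^2-1})$ lattices.

For (R3), subtract the counts of Corollary \ref{c:count}(1) at $t=n$ and $t=n-2$.
\end{proof}

\subsection{The constants for $r=2$}

The map $(x,y)\mapsto(x+y,x-y)$ turns $|\cdot|$ into the maximum norm $\|\cdot\|$ and multiplies $d\Lambda$ by $4$. We compute with this norm. Call a basis \emph{short} if
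\[
m:=\max(\|b_1\|,\|b_2\|)\ \leq\ \ell:=\min\|b_1\pm b_2\| .
\]
Every lattice has a short basis, obtained by minimizing $\|b_1\|+\|b_2\|$. For a short basis, a linear form of norm one which attains its norm at $b_1\pm b_2$ is nonnegative on $b_1$ and on $\pm b_2$. Hence $\|xb_1\pm yb_2\|\geq\ell$ for $x,y\geq1$. It follows that $\rho=m$, and that the least norms in the three nonzero classes of $\Lambda/2\Lambda$ are $\|b_1\|$, $\|b_2\|$ and $\ell$. It also follows that almost every lattice has exactly eight short bases.

Let $x_i,y_i$ be the absolute values of the coordinates of $b_i$. Up to a null set, the basis is short exactly when the product of its four coordinates is negative, which allows eight sign patterns, and
\[
\min(x_1+x_2,\,y_1+y_2)\geq\max(x_1,x_2,y_1,y_2).
\]
The two sides are then $\ell$ and $m$. So $d\Lambda$ may be computed as Lebesgue measure on this cone of $\RR_+^4$.

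The set $\{m\leq1\}$ has volume $1/2$: if, say, $x_1$ is the largest coordinate, the only constraint is $y_1+y_2\geq x_1$. The set $\{m\leq1<\ell\}$ is a product of two triangles and has volume $1/4$. Hence $\{\ell\leq1\}$ has volume $1/4$.

The number of characters with $\rho_\chi\leq1$ is three if $\ell\leq1$, one if $m\leq1<\ell$, and zero otherwise. Its integral is $1$.

Finally, a character with $\rho_\chi\leq1<\tau_\chi$ exists exactly when $m\leq1<\ell$ and $\|b_1\|,\|b_2\|>1/2$, and it is then unique. This set has volume $1/4-2(1/8)^2=7/32$. Dividing by $4$, we obtain
\[
\alpha_2=\frac18,\qquad\beta_2=\frac14,\qquad\gamma_2=\frac7{128}.
\]

\begin{thebibliography}{99}
\bibitem{AO22} P. Azzi and M. Olive, \emph{Clips operation between type II and type III $\Or(3)$-subgroups with application to piezoelectricity}, arXiv:2202.00261.
\bibitem{BW65} W. M. Boothby and H.-C. Wang, \emph{On the finite subgroups of connected Lie groups}, Comment. Math. Helv. 39 (1965).
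\bibitem{Bre72} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{Cas78} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.
\bibitem{CG94} P. Chossat and F. Guyard, \emph{A classification of 2-modes interactions with $\SO(3)$ symmetry and applications}, in Dynamics, bifurcation and symmetry, Kluwer, 1994.
\bibitem{CLM90} P. Chossat, R. Lauterbach and I. Melbourne, \emph{Steady-state bifurcation with $\Or(3)$-symmetry}, Arch. Rational Mech. Anal. 113 (1990).
\bibitem{CF64} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.
\bibitem{FV96} S. Forte and M. Vianello, \emph{Symmetry classes for elasticity tensors}, J. Elasticity 43 (1996).
\bibitem{GSS88} M. Golubitsky, I. Stewart and D. G. Schaeffer, \emph{Singularities and groups in bifurcation theory, II}, Springer, 1988.
\bibitem{IG84} E. Ihrig and M. Golubitsky, \emph{Pattern selection with $\Or(3)$ symmetry}, Physica D 13 (1984).
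\bibitem{Lin26} N. Lin, J. Cen, A. Li, W. Huang and H. Sun, \emph{Reducing symmetry increase in equivariant neural networks}, arXiv:2608.12010.
\bibitem{LS01} M. J. Linehan and G. E. Stedman, \emph{Little groups of irreps of $\Or(3)$, $\SO(3)$, and the infinite axial subgroups}, J. Phys. A 34 (2001).
\bibitem{Mic80} L. Michel, \emph{Symmetry defects and broken symmetry. Configurations. Hidden symmetry}, Rev. Mod. Phys. 52 (1980).
\bibitem{Mil64} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964).
\bibitem{Min65} R. D. Mindlin, \emph{Second gradient of strain and surface-tension in linear elasticity}, Int. J. Solids Struct. 1 (1965).
\bibitem{Oli19} M. Olive, \emph{Effective computation of $\SO(3)$ and $\Or(3)$ linear representation symmetry classes}, Math. Mech. Complex Syst. 7 (2019).
\bibitem{OA13} M. Olive and N. Auffray, \emph{Symmetry classes for even-order tensors}, Math. Mech. Complex Syst. 1 (2013); arXiv:1301.1889.
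\bibitem{OA14} M. Olive and N. Auffray, \emph{Symmetry classes for odd-order tensors}, Z. Angew. Math. Mech. 94 (2014).
\bibitem{Ric67} R. W. Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. 11 (1967).
\bibitem{Sch68} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. 35 (1968).
\bibitem{Won93} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993).
\end{thebibliography}

\end{document}
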